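# Synergistic Learning with an Arbitrary Link: A List-Decoding Characterization

Claude

*Autonomous unpublished manuscript*

## Abstract

What must a source sample be able to do if, combined with a target sample, it is to beat the minimax rate of each sample alone? This *Synergistic Learning Phenomenon* (SLP) has so far been identified by computing rates in particular models. We characterize it for an arbitrary source experiment and a bounded class of target regression functions, without assuming that the link is linear or the class convex. Two-sample estimation is equivalent, up to constant factors and at every parameter value, to a problem in which the source sample alone must produce a weighted list of candidates (Result A). For classes of polynomial entropy, the SLP occurs for some target size if and only if source-based lists outperform data-free nets of the same size, at an accuracy no coarser than the source-only rate (Result B). It follows that bi-Lipschitz equivalent links, linear or not, have the same rates. We also determine the rates for integral and derivative links of every order, in every dimension, under singular source designs (Result C). Differentiation turns out to admit synergy even under uniform designs when smoothness is spatially inhomogeneous.

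## 1 Introduction

Why should two samples ever give a better rate than the better of the two? Zhou and Yang (2025) showed that they can under singular covariate shift. Xiang, Zhou and Yang (2026) state the rates when the target regression function is the integral or derivative of the source regression function on $[0,1]$. They explain each gain by a division of labor between the samples, and leave adaptation, higher-order links and multivariate singularities open. We identify a mechanism that accounts for every such gain.

Suppose the source sample may name $e^k$ candidates for the target function instead of one. By classical aggregation, $n_T$ target observations can choose among them at cost $k/n_T$. Synergy therefore arises if short lists are much more accurate than single guesses.

Our main theorem is the converse: *any* two-sample estimator can be converted into an equally good source-only list. Hold the source data fixed, simulate a target sample from the current guess, apply the estimator to obtain the next guess, and repeat. The stationary law of this Markov chain is the list.

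The results are as follows.

- **Equivalence (Result A).** The two-sample problem and the source-only list problem have the same attainable risk functions, up to explicit constants that depend only on a bound for the regression function (Theorem 1).
- **Criterion (Result B).** Synergy for some target size is equivalent to a condition on source-only lists, with no logarithmic gap (Theorems 2 and 3).
- **Multivariate links (Result C).** For links of any integer order we obtain the minimax risk up to constants over Hölder classes, and up to logarithms over Besov classes. One threshold decides whether there is a polynomial gain (Theorem 6 and Corollary 7).

Section 2 discusses related work and Section 3 defines the model. Section 4 gives Results A and B, Section 5 gives Result C, and Section 6 concludes. Proofs are in the appendices. None relies on the rates stated by Xiang et al. (2026).

## 2 Related Work

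**Rates for particular transfer models.** Minimax rates are known under covariate shift (Kpotufe and Martinet, 2021; Pathak et al., 2022; Zhou and Yang, 2025; Zamolodtchikov, 2026) and under structured discrepancies between the domains (Cai and Wei, 2021; Reeve et al., 2021; Li et al., 2022). Each of these results uses the structure of its model. We are not aware of a characterization valid for every source experiment.

**Entropy and aggregation.** For one sample, metric entropy determines minimax rates under regularity or convexity conditions (Le Cam, 1973; Birgé, 1983; Yang and Barron, 1999; Neykov, 2023). Haussler and Opper (1997) bound cumulative risk by Laplace transforms such as (2) below. The direction from a list to an estimator is known. Lemma 9 is the localized bound of Zhang (2006) and Catoni (2007); see also Barron and Cover (1991), Yang (2004) and Mourtada et al. (2023). Our contribution is the reverse direction, which shows that this bound, with a prior learned from the source, is always attainable at the level of the best estimator.

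**Lists and simulation.** Lists also characterize private learning (Beimel et al., 2013), including learning with public data (Ben-David et al., 2023). The Markov chain we use is the bootstrap chain, which Koltchinskii (2021) employs for bias reduction. Eaton (1992) relates a similar chain to admissibility. The use of the stationary law as a prior that matches the given estimator appears to be new. The tools of Section 5, and the dense and sparse regimes of one-sample inverse problems, are classical (Donoho, 1995).

## 3 Problem Setup and the SLP Definition

Let $\Theta$ be any set. The source data $S$ have law $P_\theta^{(n)}$, about which we assume nothing. Independently, we observe $m=n_T$ i.i.d. target pairs
$$
Y_j=g_\theta(X_j)+\epsilon_j,\qquad X_j\sim Q,\quad \epsilon_j\sim N(0,I),\quad |g_\theta|\le\kappa . \tag{1}
$$
The noise is independent of the covariate, and responses may be vectors. Other noise levels follow by rescaling. The design $Q$ is a known distribution on a standard Borel space.

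In the known-link model, $\theta=f$, the source consists of $n$ noisy values of $f$, and $g_\theta=\mathcal Af$. Unknown links, unknown source densities and several sources are covered by enlarging $\theta$ and $S$.

Write $\|\cdot\|$ for the $L_2(Q)$ norm and $\mathbb B=\{u\in L_2(Q):|u|\le\kappa\}$. All rules may be randomized. Their outputs can be taken in $\mathbb B$, since truncation reduces the loss. The minimax risk is
$$
R(n,m)=\inf_{\hat g}\sup_\theta \mathbb E_\theta\|\hat g-g_\theta\|^2 .
$$
We write $\lesssim$ and $\asymp$ for comparisons up to constants independent of $(n,m)$, and set $1/0=\infty$.

**Definition 1** (Xiang et al., 2026). The Synergistic Advantage Ratio is $\mathrm{SAR}=\min\{R(n,0),R(0,m)\}/R(n,m)$. The SLP occurs along a sequence with $n,m\to\infty$ if $\mathrm{SAR}\to\infty$.

For a probability measure $\mu$ on $\mathbb B$, put
$$
J_t(\mu,g)=-\log\int e^{-t\|u-g\|^2/2}\,\mu(du),\qquad
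\ell_t(\mu,g)=\frac{J_{2t}(\mu,g)-J_t(\mu,g)}{t}. \tag{2}
$$
The function $t\mapsto J_t$ is concave and nondecreasing, with $J_0=0$. Its derivative is half the mean of $\|u-g\|^2$ under $\mu$ reweighted by $e^{-t\|u-g\|^2/2}$. Thus $\ell_t$ measures the error of a random candidate after distant candidates have been discounted, and $t\ell_t$ is a local dimension of $\mu$ at $g$.

**Definition 2** (list risks). Each infimum below is over rules that use no target observations. They output, respectively, at most $e^k$ functions, a ranked sequence of functions, and a weighted list, that is, a probability measure $\mu_S$:
$$
\begin{aligned}
\Lambda_n(k)&=\inf\sup_\theta\mathbb E_\theta\min_{i\le e^k}\|u_i-g_\theta\|^2,\\
\mathcal G(n,m)&=\inf\sup_\theta\mathbb E_\theta\inf_{i\ge1}\Big\{\|u_i-g_\theta\|^2+\frac{\log(i+1)}m\Big\},\\
\mathcal L(n,t)&=\inf\sup_\theta\mathbb E_\theta\,\ell_t(\mu_S,g_\theta).
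\end{aligned}
$$

## 4 Arbitrary Links

Throughout, $C_\kappa=8+4\kappa^2$.

### 4.1 Result A: Equivalence with List Decoding

A weighted list defines an estimator through the tempered posterior:
$$
\hat\mu(du)\propto\exp\Big\{-\frac14\sum_{j=1}^m|Y_j-u(X_j)|^2\Big\}\mu_S(du),\qquad \hat g_\mu=\int u\,d\hat\mu . \tag{3}
$$

**Theorem 1** (equivalence). *Let $m\ge1$.*

*(a) For every estimator $\hat g$ using $S$ and $m$ target observations, there is a weighted list $\mu_S$ such that*
$$
\mathbb E_\theta\,\ell_m(\mu_S,g_\theta)\le\mathbb E_\theta\|\hat g-g_\theta\|^2\qquad\text{for all }\theta .
$$

*(b) For every weighted list,*
$$
\mathbb E_\theta\|\hat g_\mu-g_\theta\|^2\le C_\kappa\,\mathbb E_\theta\,\ell_{m/C_\kappa}(\mu_S,g_\theta)\qquad\text{for all }\theta .
$$
*This remains true for any target noise with $\mathbb E[e^{\lambda\cdot\epsilon}\mid X]\le e^{|\lambda|^2/2}$ for all $\lambda$.*

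*In particular,*
$$
\mathcal L(n,m)\le R(n,m)\le C_\kappa\,\mathcal L(n,m/C_\kappa). \tag{4}
$$

Every transfer procedure is therefore matched by one that learns a prior from the source and then applies (3). The price is a factor $C_\kappa$ in the risk and in the target sample size. The second factor cannot be dropped from (4): for the two constants $\{0,1\}$ and no source, $R$ and $\mathcal L$ decay exponentially at different rates.

**Remark 1** (adaptation). The inequalities hold at each $\theta$. Hence, up to these constants, a collection of rates can be attained simultaneously with two samples if and only if it can be attained by one source-only list. This covers unknown smoothness, unknown links and unknown source designs.

**Remark 2** (unknown target design). The estimator (3) does not use $Q$. If $Q$ is unknown, part (a) holds with an additional term $\kappa^2/(2T)$ for a list that may use $Tm$ unlabeled target covariates.

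### 4.2 Result B: The SLP Criterion

The simpler ranked-list risk lies between the minimax risk and its running average.

**Theorem 2** (ranked lists). *For all $m\ge1$,*
$$
\frac{R(n,m)}{4C_\kappa}\le\mathcal G(n,m)\le\frac1m\Big\{1+2\kappa^2+6\sum_{j=1}^mR(n,j)\Big\}.
$$

So $R(n,m)\asymp\mathcal G(n,m)$ whenever $mR(n,m)\gtrsim1$ and, for some $\eta>0$, $R(n,j)\lesssim(m/j)^{1-\eta}R(n,m)$ for $j\le m$.

Let $e_k$ be the infimum of the radii of nets of $\{g_\theta\}$ with at most $e^k$ points. This is the accuracy of the best deterministic list that ignores the data. The class has *polynomial entropy* if $e_k\asymp k^{-\alpha}$ for some $\alpha>0$. In that case $R(0,m)\asymp m^{-2\alpha/(2\alpha+1)}$ (Yang and Barron, 1999).

**Theorem 3** (necessary and sufficient condition). *Suppose that the class has polynomial entropy and $R(n,0)>0$. The SLP occurs along some sequence $m=m(n)$ if and only if there are $k_n\to\infty$ such that*
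$$
e_{k_n}^2=O\big(R(n,0)\big)\qquad\text{and}\qquad\Lambda_n(k_n)=o\big(e_{k_n}^2\big). \tag{5}
$$

Condition (5) involves no target data. It says that the source still narrows down the class at an accuracy that it cannot improve on with a single guess.

### 4.3 Nonlinear Links

The list risks depend on the target experiment only through distances. This has a consequence that is not apparent from (1).

**Corollary 4** (only the metric matters). *Consider two problems with the same source experiment, and targets $(g_\theta,Q)$ and $(\tilde g_\theta,\tilde Q)$ bounded by $\kappa$. Suppose that for some $A\ge1$ and all $\theta,\theta'$,*
$$
A^{-1}\|g_\theta-g_{\theta'}\|_Q\le\|\tilde g_\theta-\tilde g_{\theta'}\|_{\tilde Q}\le A\|g_\theta-g_{\theta'}\|_Q .
$$
*Every estimator for one problem with $m\ge1$ target observations yields an estimator for the other with $\lceil C_\kappa A^2m\rceil$ observations. Its risk at each $\theta$ is at most $5C_\kappa A^2$ times as large.*

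For example, for bounded $f$, the survival link $g=\exp(-\int_0^\cdot f)$ has the rates of the integral link, for every class and every pair of designs. The Dirichlet problem $-\Delta g+\psi(g)=f$, with $\psi$ nondecreasing and Lipschitz and $Q$ uniform on a bounded domain, has the rates of the linear link $(-\Delta)^{-1}$.

**Corollary 5** (smoothing links synergize). *Let the source be $n$ regression observations of $f$ with known design $P$, standard Gaussian noise and $|f|\le\kappa$. Suppose that $\|\mathcal Af-\mathcal Af'\|\le\|T(f-f')\|$ on the class, where $T$ is a Hilbert–Schmidt operator on $L_2(P)$. Then $R(n,m)=o(1/n)$ whenever $m/n\to\infty$. If also $e_k\asymp k^{-\alpha}$ and $R(n,0)\gtrsim1/n$, the SLP occurs throughout $n\ll m\lesssim n^{1+1/(2\alpha)}$.*

With a Beta$(a,1)$ source and a uniform target, integration is Hilbert–Schmidt exactly when $a<2$. This is the first cut in the phase diagram of Xiang et al. (2026).

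## 5 Result C: Multivariate Links of Any Order

### 5.1 Setting

Let $\Omega=[0,1]^d$, fix an integer $r$, and put $r_-=\max(-r,0)$. The two regression functions are generated by one function $F$, and $\nabla^j$ denotes the vector of all partial derivatives of order $j$.

- For $r\ge1$ (integral link), $f=\nabla^rF$ and $g=F$. We require $F$ to be orthogonal on $[1/2,1]^d$ to polynomials of degree less than $r$, so that $f$ determines $g$.
- For $r\le0$ (identity or derivative link), $f=F$ and $g=\nabla^{|r|}F$.

The function $F$ ranges over a ball of the Besov space $B^\beta_{p,\infty}(\Omega)$ with $1\le p<\infty$, or over a Hölder ball of order $\beta$, for which we write $p=\infty$. The smoothness of $g$ is $s=\beta-r_-$. We assume $s>\max(r,0)+d/p$, so that $f$ and $g$ are bounded.

Both samples have standard Gaussian noise, and $Q$ is uniform. The source density is known and satisfies
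$$
h(x)\asymp(x_1+\dots+x_q)^\gamma,\qquad 1\le q\le d,\quad\gamma\ge0 .
$$
For $\gamma>0$ it vanishes on a face of codimension $q$. For a dyadic cube $I=a+[0,\delta_I]^d\subseteq\Omega$, define
$$
\rho_I=\max(\delta_I,a_1,\dots,a_q),\qquad V_I=\frac{\delta_I^{2r}}{n\rho_I^\gamma}.
$$

### 5.2 Main result

**Theorem 6** (minimax rates). *(a) For the Hölder class and all $n,m\ge0$,*
$$
R(n,m)\asymp\sum_{I\ \mathrm{dyadic}}\min\big\{\delta_I^{2s+d},\,V_I,\,m^{-1}\big\}. \tag{6}
$$

*(b) For every $p\in[1,\infty]$, $\Psi(n,m)\lesssim R(n,m)\lesssim L^7\Psi(n,m)$, where $L=\log(2+n+m)$ and*
$$
\Psi(n,m)=\sup_{\substack{0<\delta\le\rho\le1\\ \delta^d\le v\le\rho^q}}\ \min\Big\{\delta^{2s}v^{1-2/p},\ \frac{v\,\delta^{2r-d}}{n\rho^\gamma},\ \frac{v\,\delta^{-d}}{m}\Big\}. \tag{7}
$$

In (7), $\delta$ is the width of the hardest features, $v$ is the volume they occupy, and $\rho$ bounds their distance from the singular face.

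For a bounded design and $d<2r$, formula (6) gives the rate $n^{-d/(2r)}m^{-1+d/(2r)}$ on the window $n\ll m\ll n^{(2s+d)/(2s+d-2r)}$. The case $d=r=1$ is the rate $(nm)^{-1/2}$ of Xiang et al. (2026). Their additional rate $m^{-1}$ comes from anchoring the integral at the singular point, which our normalization does not do.

**Corollary 7** (threshold). *Let*
$$
\gamma_*=q\Big\{1+\frac{(d-2r)(1-2/p)}{2s}\Big\}.
$$
*If $d<2r$ or $\gamma>\gamma_*$, there are $\tau,\eta>0$ such that $\mathrm{SAR}\gtrsim n^\eta$ for $m=\lceil n^\tau\rceil$. Otherwise $\mathrm{SAR}\lesssim L^7$ for all $n,m\ge1$.*

Table 1 lists special cases. Its first three rows are the one-dimensional thresholds of Zhou and Yang (2025) and Xiang et al. (2026).

**Table 1.** Conditions for a polynomial gain.

| Class and link | Source design | Condition |
|---|---|---|
| Hölder, $d=1$, $r=0$ | Beta$(a,1)$ | $a>2+\frac1{2\beta}$ |
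| Hölder, $d=1$, $r=1$ | Beta$(a,1)$ | always |
| Hölder, $d=1$, $r=-1$ | Beta$(a,1)$ | $a>2+\frac3{2(\beta-1)}$ |
| Hölder, any $d,r$ | bounded | $d<2r$ |
| $p=2$, any $d,r$ | singular | $d<2r$ or $\gamma>q$ |
| $p<2$, any $d,r$ | bounded | $d<2r$ or $2s<(d-2r)(2/p-1)$ |

**Remark 3** (differentiation can synergize). Take uniform designs, $d=1$, $r=-1$, $p=1$ and $s=5/4$. Up to logarithms, (7) gives $n^{-3/7}$ for both $R(n,0)$ and $R(0,n^{3/5})$, while $R(n,n^{3/5})$ has order $n^{-9/20}$. The source is limited by an isolated spike, and the target by many small features. The asymmetry between integration and differentiation found for Hölder classes therefore does not extend to all smoothness classes.

## 6 Discussion and Conclusion

Up to constant factors, the value of a source sample to a target regression problem is the list of candidates that it can produce. Synergy occurs when such lists remain informative at accuracies that the source cannot improve on alone. This accounts for gains due to smoothing links, singular designs and sparsity, and it carries rates over from linear to nonlinear links.

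**Limitations.** Theorems 1–3 reduce two-sample problems to source-only problems. They do not evaluate the source-only list risk, which must be done model by model. The lists may be exponentially long, and we make no computational claim. Theorem 6 assumes a known source density and known indices, and its logarithmic factor in part (b) is not optimized.

## Appendix A: Proofs for Section 4

The space $\mathbb B$ is separable, so we may fix a jointly measurable version of $(u,x)\mapsto u(x)$. Let $\mathbb P_u$ be the law of $m$ target observations with regression function $u$. Then $\mathrm{KL}(\mathbb P_g,\mathbb P_u)=m\|u-g\|^2/2$.

### A.1 Two lemmas

Fix an estimator $\hat g$ and a value of $S$. Let $K(u,\cdot)$ be the law of $\hat g$ when the target sample is drawn from $\mathbb P_u$. Let $r_S(g)$ be the risk at $g$ given $S$, so that $\mathbb E_\theta r_S(g_\theta)$ is the risk at $\theta$.

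**Lemma 8** (simulation). *For every probability measure $\mu$ on $\mathbb B$, every $g\in\mathbb B$ and every $M>0$,*
$$
J_M(\mu K,g)\le J_m(\mu,g)+\tfrac M2\,r_S(g).
$$

*Proof.* By a change of measure and Jensen's inequality,
$$
\mathbb E_u e^{-M\|\hat g-g\|^2/2}
=\mathbb E_g\exp\Big\{-\tfrac M2\|\hat g-g\|^2+\log\frac{d\mathbb P_u}{d\mathbb P_g}\Big\}
\ge e^{-Mr_S(g)/2}\,e^{-m\|u-g\|^2/2}.
$$
Integrate in $u$ against $\mu$ and take logarithms. ∎

**Lemma 9** (selection). *For fixed $\mu$ and $g\in\mathbb B$, under the noise condition of Theorem 1(b),*
$$
\mathbb E_g\|\hat g_\mu-g\|^2\le\frac{2C_\kappa}m\big\{J_{m/2}(\mu,g)-J_{m/C_\kappa}(\mu,g)\big\}.
$$

*Proof.* Write $C=C_\kappa$, $D(u)=\|u-g\|^2$ and
$$
W(u)=\tfrac14\sum_j\big\{|Y_j-u(X_j)|^2-|Y_j-g(X_j)|^2\big\}.
$$
Then $\hat\mu\propto e^{-W}\mu$ and $\mathbb EW(u)=mD(u)/4$.

Given $X_j$, the $j$th factor of $e^{-W(u)}$ has mean at most $e^{-y}$, where $y=|u-g|^2(X_j)/8\le\kappa^2/2$. Since $e^{-y}\le1-y/(1+\kappa^2/2)$ on this range, $\mathbb Ee^{-W(u)}\le e^{-mD(u)/C}$. Therefore
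$$
\mathbb E\Big[\int e^{-W}d\mu\cdot\int e^{mD/(2C)}d\hat\mu\Big]
=\mathbb E\int e^{-W+mD/(2C)}d\mu\le e^{-J_{m/C}} .
$$
Applying Jensen's inequality to the expectation and to $\hat\mu$ gives
$$
\frac m{2C}\,\mathbb E\int D\,d\hat\mu\le-J_{m/C}-\mathbb E\log\int e^{-W}d\mu .
$$
The map $W\mapsto\log\int e^{-W}d\mu$ is convex, so $\mathbb E\log\int e^{-W}d\mu\ge\log\int e^{-\mathbb EW}d\mu=-J_{m/2}$. Finally, $\|\hat g_\mu-g\|^2\le\int D\,d\hat\mu$. ∎

### A.2 Proof of Theorem 1

(a) Let $\varphi$ be the standard Gaussian density. The function $y\mapsto\inf_{|z|\le\kappa}\varphi(y-z)$ is positive, so all the laws $\mathbb P_u$ dominate a common nonzero measure. Hence
$$
K(u,\cdot)=cK_0+(1-c)K_1(u,\cdot)
$$
for some $c\in(0,1)$, a probability measure $K_0$ and a Markov kernel $K_1$. The probability measure
$$
\mu_S=\sum_{j\ge0}c(1-c)^jK_0K_1^j
$$
depends measurably on $S$ and satisfies $\mu_SK=\mu_S$. By Lemma 8,
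$$
J_M(\mu_S,g)-J_m(\mu_S,g)\le\tfrac M2r_S(g)\qquad\text{for all }g\in\mathbb B,\ M>0. \tag{8}
$$
Taking $M=2m$ gives $\ell_m(\mu_S,g)\le r_S(g)$. Now average over $S$.

(b) Put $t=m/C_\kappa$. Since $m/2\ge2t$, concavity gives $J_{m/2}-J_t\le(m/2)\ell_t$. Apply Lemma 9 conditionally on $S$. ∎

*Proof of Remark 2.* Start from $\mu_0=\delta_0$. Obtain $\mu_{i+1}$ from $\mu_i$ by simulating responses at a fresh block of $m$ covariates and applying $\hat g$. Given that block, Lemma 8 holds with the empirical norm in $J_m(\mu_i,g)$. By the convexity used in Lemma 9, the mean of this empirical version is at most $J_m(\mu_i,g)$. Thus, averaging over the blocks,
$$
\mathbb EJ_{2m}(\mu_{i+1},g)\le\mathbb EJ_m(\mu_i,g)+m\,r_S(g).
$$
Sum over $i<T$ and use $J_m(\mu_0,g)\le m\kappa^2/2$. A list drawn uniformly from $\mu_1,\dots,\mu_T$ then has expected loss at most $r_S(g)+\kappa^2/(2T)$. ∎

### A.3 Proof of Theorem 2

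Given a ranked list, put mass $1/\{i(i+1)\}$ on $u_i$. Then $J_{m/C_\kappa}\ge0$, and $J_{m/2}\le m\|u_i-g\|^2/4+2\log(i+1)$ for every $i$. Lemma 9 gives the first inequality.

For the second, let $K_j$ be the kernel of a nearly minimax estimator with $2^j$ target observations, and let $r_{S,j}$ be its conditional risk. Put $\mu_0=\delta_0$ and $\mu_{j+1}=\mu_jK_j$. Lemma 8 gives
$$
J_{2^{j+1}}(\mu_{j+1},g)\le J_{2^j}(\mu_j,g)+2^jr_{S,j}(g).
$$
Let $\mu=\mu_{j_0+1}$, where $2^{j_0}\le m<2^{j_0+1}$. As $R(n,\cdot)$ is nonincreasing, up to an arbitrarily small error,
$$
\mathbb E_\theta J_m(\mu,g_\theta)\le\frac{\kappa^2}2+\sum_{j\le j_0}2^jR(n,2^j)\le\frac{\kappa^2}2+2\sum_{i=1}^mR(n,i). \tag{9}
$$

Let the ranked list consist of independent draws from $\mu$, and write $J_m=J_m(\mu,g_\theta)$. For the analysis only, accept each $u_i$ with probability $e^{-m\|u_i-g_\theta\|^2/2}$, and let $N$ be the first accepted index. Given $S$, it is geometric with mean $e^{J_m}$, so $\mathbb E\log(N+1)\le J_m+\log2$.

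The accepted element follows the reweighted law. By concavity, $\mathbb E\|u_N-g_\theta\|^2=2J_m'\le2J_m/m$. The expected ranked loss given $S$ is thus at most $(3J_m+\log2)/m$, and (9) completes the proof. ∎

### A.4 Proof of Theorem 3

*Sufficiency.* Write $k=k_n$. Put $\zeta=\max\{\Lambda_n(k)k^{2\alpha},1/k\}$, which tends to zero, and $m=\lceil k^{2\alpha+1}/\zeta\rceil$. Theorem 2 gives
$$
R(n,m)\lesssim\Lambda_n(k)+k/m\lesssim\zeta k^{-2\alpha}.
$$
On the other hand, $R(0,m)\asymp\zeta^{2\alpha/(2\alpha+1)}k^{-2\alpha}$ and $R(n,0)\gtrsim k^{-2\alpha}$. Hence $\mathrm{SAR}\gtrsim\zeta^{-1/(2\alpha+1)}\to\infty$.

*Necessity.* Suppose that the SLP occurs along $m=m(n)$. Whenever $R(0,m)>R(n,0)$, increase $m$ to the first value at which $R(0,m)\le R(n,0)$. At that value $R(0,m)\asymp R(n,0)$, and the joint risk has not increased. With $k=m^{1/(2\alpha+1)}$, we may therefore assume
$$
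k^{-2\alpha}\lesssim R(n,0),\qquad R(n,m)=o(k^{-2\alpha}).
$$
Choose $\xi=o(k^{-2\alpha})$ and an estimator with maximal risk $o(\xi)$. Let $K$ be its kernel.

Let $\mu_0$ be uniform on a net with at most $e^k$ points and radius $2e_k$. For every $\theta$,
$$
J_m(\mu_0,g_\theta)\le k+2me_k^2\lesssim k .
$$
By Markov's inequality, $r_S(g_\theta)\le\xi$ with probability $1-o(1)$, uniformly in $\theta$. On this event, Lemma 8 with $M=k/\xi$ gives $J_M(\mu_0K,g_\theta)\le Ak$ for a constant $A\ge1$. Splitting the integral in (2), we obtain
$$
\mu_0K\big\{u:\|u-g_\theta\|^2\le4A\xi\big\}\ge e^{-Ak}-e^{-2Ak}.
$$

Form a list from the net and $\lceil e^{2Ak}\rceil$ independent draws from $\mu_0K$. With probability $1-o(1)$, one of the draws has squared error at most $4A\xi$. Otherwise the net gives squared error at most $4e_k^2$. Thus $\Lambda_n(3Ak)=o(k^{-2\alpha})$, and (5) holds with $k_n=3Ak$. ∎

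### A.5 Proofs of Corollaries 4 and 5

*Corollary 4.* The map $g_\theta\mapsto\tilde g_\theta$ extends to an $A$-bi-Lipschitz map between the closures of the two classes. Move $\hat g$ measurably to a point of the first closure within twice its distance from that closure. This multiplies the loss by at most $9$, and the stationary law $\mu_S$ is now carried by the closure.

Let $\tilde J_t$ denote (2) for the image of $\mu_S$ at $\tilde g_\theta$. Then $J_{t/A^2}\le\tilde J_t\le J_{tA^2}$. For $\tilde m=\lceil C_\kappa A^2m\rceil$, inequality (8) gives
$$
\tilde J_{\tilde m/2}-\tilde J_{\tilde m/C_\kappa}\le J_{A^2\tilde m/2}-J_m\le\tfrac94A^2\tilde m\,r_S(g_\theta),
$$
where $r_S$ refers to the original estimator. Apply Lemma 9. ∎

In the first example, the exponential is bi-Lipschitz on bounded intervals. In the second, let $w$ and $w_0$ be the differences of two nonlinear solutions and of the corresponding linear solutions. Then $(-\Delta+V)w=-\Delta w_0$ with $0\le V\le\mathrm{Lip}(\psi)$, so
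$$
w_0=w+(-\Delta)^{-1}Vw,\qquad w=w_0-(-\Delta+V)^{-1}Vw_0 .
$$
Both inverses have norm at most $1/\lambda_1$, where $\lambda_1$ is the first Dirichlet eigenvalue.

*Corollary 5.* Let $(a_i,\phi_i)$ be the singular values and right singular functions of $T$, and put $z(f)=(a_i\langle f,\phi_i\rangle_P)_i\in\ell_2$. Sample averages give an estimate $\hat z$ with $\mathbb E(\hat z_i-z_i)^2\le(1+\kappa^2)a_i^2/n$.

Fix $\eta>0$ and $D$ with $\sum_{i>D}a_i^2\le\eta$. Rank the points of $\hat z+\sqrt{\eta/(Dn)}\,\mathbb Z^D$ by their distance from $\hat z$, the lattice acting on the first $D$ coordinates. The point nearest to $z(f)$ has expected squared error $\lesssim\eta/n$. Its rank is at most $\{C_\eta(1+\sqrt n\|\hat z-z(f)\|)\}^D$, whose expected logarithm is bounded in terms of $\eta$.

Replace each lattice point $y$ by $\mathcal Af_y$, where $f_y$ minimizes $\|z(f_y)-y\|$ over the class to within $\sqrt{\eta/n}$. Then $\|\mathcal Af_y-\mathcal Af\|\le2\|y-z(f)\|+\sqrt{\eta/n}$. Hence $\mathcal G(n,m)\lesssim\eta/n+C'_\eta/m$, and Theorem 2 gives the first claim. On the stated window both individual risks are $\gtrsim1/n$. ∎

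## Appendix B: Proofs for Section 5

We use two standard properties of Besov balls (DeVore and Popov, 1988), which also hold for Hölder balls with $p=\infty$.

- **(F1)** Over the dyadic cubes of side $\delta$, the numbers $\inf_{\deg\pi\le\lfloor\beta\rfloor}\|F-\pi\|_{L_2(I)}$ have $\ell_p$ norm $\lesssim\delta^{\beta+d/2-d/p}$.
- **(F2)** For $\chi\in C_c^\infty((0,1)^d)$, a signed sum of the functions $\chi((x-a)/\delta)$ over $N$ distinct dyadic cubes of side $\delta$ has norm $\lesssim\delta^{-\beta}(N\delta^d)^{1/p}$.

### B.1 Local coefficients

For $I=a+[0,\delta]^d$, put $I^\circ=a+[\delta/2,\delta]^d$ and $I^\flat=a+[\delta/4,\delta]^d$. We have $h\lesssim\rho_I^\gamma$ on $I$ and $h\asymp\rho_I^\gamma$ on $I^\flat$. Moreover, $I^\flat$ contains $I^\circ$, and also $(I')^\circ$ for each child $I'$ of $I$.

Let $P_IF$ be the $L_2(I^\circ)$ projection of $F$ onto polynomials of degree at most $\lfloor\beta\rfloor$. Define
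$$
\Delta_I=\sum_{I'\text{ child of }I}\mathbf 1_{I'}\nabla^{r_-}(P_{I'}F-P_IF),
$$
and add $\nabla^{r_-}P_\Omega F$ to $\Delta_\Omega$. Since $F\in C^{r_-}$, telescoping gives $g=\sum_I\Delta_I$. Each $\Delta_I$ lies in a space of piecewise polynomials of bounded dimension. Write $\Delta_I=\sum_kc_{I,k}b_{I,k}$ in an orthonormal basis with $|b_{I,k}|\lesssim\delta^{-d/2}$.

**Lemma 10.** *(i) Over cubes of side $\delta$, the numbers $\|\Delta_I\|$ have $\ell_p$ norm $\lesssim\delta^{s+d/2-d/p}$.*

*(ii) There are functions $\psi_{I,k}$ and $\phi_{I,k}$, supported in $I^\flat$ and independent of $F$, such that*
$$
c_{I,k}=\int f\cdot\psi_{I,k}=\int g\cdot\phi_{I,k},\qquad|\psi_{I,k}|\lesssim\delta^{r-d/2},\qquad|\phi_{I,k}|\lesssim\delta^{-d/2}.
$$

*Proof.* For $I\ne\Omega$, the functional $c_{I,k}$ annihilates polynomials of degree at most $\lfloor\beta\rfloor$. By scaling, $|c_{I,k}|\lesssim\delta^{-r_--d/2}\|F\|_{L_1(I^\flat)}$. Now (F1) gives (i), and the Poincaré inequality gives
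$$
|c_{I,k}|\lesssim\delta^{j-r_--d/2}\|\nabla^jF\|_{L_1(I^\flat)},\qquad0\le j\le|r|.
$$
The Hahn–Banach theorem, with $j=\max(r,0)$ and $j=r_-$, gives (ii).

The term $\Delta_\Omega$ is bounded, and annihilates polynomials of degree less than $r_-$. When $r\ge1$, the normalization lets us subtract from $P_\Omega$ the projection onto polynomials of degree less than $r$. The same argument then applies. ∎

Thus $c_{I,k}$ has two unbiased estimators. The source average of $Y\cdot\psi_{I,k}(X)/h(X)$ has variance $\lesssim V_I$. The target average of $Y\cdot\phi_{I,k}(X)$ has variance $\lesssim1/m$.

### B.2 Proof of Theorem 6(a)

Let $w_I$ be the summand in (6).

*Upper bound.* Estimate $\Delta_I$ by zero, by the source averages, or by the target averages, according to which term attains $w_I$. Only finitely many cubes use data.

A cube estimated by zero has $|\Delta_I|\lesssim\delta_I^s$. The bias at $x$ is therefore dominated by the largest such cube containing $x$, and the integrated squared bias is $\lesssim\sum_Iw_I$.

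The variance of the source part at $x$ is at most a constant times
$$
\frac1n\int\Big(\sum_{I\ni x}\delta_I^{r-d}\rho_I^{-\gamma/2}\mathbf 1_I(y)\Big)^2dy\lesssim\sum_{I\ni x}\delta_I^{-d}V_I ,
$$
where both sums run over the cubes assigned to the source. The inequality holds because normalized indicators of nested cubes $t$ levels apart have inner product $2^{-td/2}$. Integrating in $x$ gives at most $\sum_Iw_I$, up to a constant. The target part is bounded in the same way.

*Lower bound.* Put $\sigma_I=\min(V_I,1/m)\,\delta_I^{-2s-d}$, and call $I$ saturated if $\sigma_I\ge1$. If $I'\subset I$ lies $t$ levels below $I$, then $\rho_{I'}\le2\rho_I$. Since $s>r$, it follows that $\sigma_I\lesssim2^{-ct}\sigma_{I'}$ for some $c>0$.

Keep the cubes with no saturated strict ancestor. They form a finite family, and along each chain of kept cubes
$$
\sum_I\sqrt{w_I}\,\delta_I^{-s-d/2}\lesssim1. \tag{10}
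$$
Every discarded cube lies inside a kept saturated cube $I$, and the discarded cubes inside $I$ contribute $\lesssim\delta_I^{2s+d}=w_I$. So the kept cubes carry a fixed fraction of the sum (6).

Choose $\chi\in C_c^\infty((1/2,1)^d)$ orthogonal to polynomials of degree less than $\max(r,1)$, with $\|\nabla^{r_-}\chi\|=1$. Put $\chi_I=\delta_I^{r_--d/2}\chi((x-a)/\delta_I)$. These functions satisfy the normalization of Section 5.1.

The functions $\nabla^{r_-}\chi_I$ have unit norm and mean zero. Their inner products are $\lesssim2^{-t(d/2+1)}$ for nested cubes $t$ levels apart, and zero otherwise. Restrict the levels to the residue class modulo $T$ that carries the largest share of $\sum w_I$. For a large constant $T$, Schur's test with weights $\delta_I^{d/2}$ shows that the Gram matrix is at least half the identity.

Consider the functions $F=c_0\sum_I\pm\sqrt{w_I}\,\chi_I$. A Hölder difference at two points involves only the two chains of cubes containing them. By (10), all these functions lie in the class when $c_0$ is small. Changing the sign at $I$ changes the law of the data by a Kullback–Leibler divergence $\lesssim c_0^2(w_I/V_I+mw_I)\le2c_0^2$. Assouad's lemma (Tsybakov, 2009, Theorem 2.12) gives $R(n,m)\gtrsim\sum_Iw_I$. ∎

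### B.3 Proof of Theorem 6(b)

Write $N=v\delta^{-d}$, $V=\delta^{2r}/(n\rho^\gamma)$ and $T_N=\delta^{2s+d}(N\delta^d)^{-2/p}$. The minimum in (7) equals $N\min(T_N,V,1/m)$.

*Lower bound.* At the cost of constants, take $\delta$ and $\rho$ dyadic and $N$ an integer. Choose $N$ cubes of side $\delta$ with $\rho_I\le\rho$, and place on each the function $\pm c_0\min(T_N,V,1/m)^{1/2}\chi_I$. By (F2) the sums lie in the class. Assouad's lemma gives $R(n,m)\gtrsim\Psi$.

*Upper bound.* We construct a list. Note that $\Psi\ge(2+n+m)^{-1}$. By Lemma 10(i), $|\Delta_I|\lesssim\delta_I^{s-d/p}$. We may therefore ignore cubes of side below a fixed power of $(2+n+m)^{-1}$.

If $n\rho_I^\gamma\delta_I^d\ge1$, estimate $c_{I,k}$ by its source average. By Bernstein's inequality and a union bound, all these estimates have error $\lesssim L\sqrt{V_I}$ with probability at least $1-(2+n+m)^{-1}$. For the remaining cubes, Lemma 10(ii) gives $|c_{I,k}|\lesssim\delta_I^{r+d/2}\le\sqrt{V_I}$, and we estimate by zero.

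Choose $F_0$ in the class whose coefficients are within $O(L\sqrt{V_I})$ of all the estimates, or $F_0=0$ if there is none. Let $g_0$ be its target function. The failure event contributes $O(\Psi)$ to the risk. Outside it, $\|\Delta_I(F-F_0)\|\lesssim L\sqrt{V_I}$ for every cube retained.

Group the cubes into $O(L^2)$ blocks with common side $\delta$ and with $\rho_I\in[\rho,2\rho)$. A block contains $O(\rho^q\delta^{-d})$ cubes. By Lemma 10(i), the $N$th largest value of $\|\Delta_I(F-F_0)\|^2$ in a block is $\lesssim L^2\min(T_N,V)$.

Let $N_*$ be the number of indices $N$, up to the block size, for which $\min(T_N,V)>1/m$. By the definition of $\Psi$,
$$
N_*\lesssim m\Psi,\qquad\min(T_N,V)\lesssim\Psi/N\quad\text{for }N>N_* .
$$
After its $N_*$ largest terms are removed, a block therefore has squared norm $\lesssim L^3\Psi$. By the triangle inequality over blocks, the total squared remainder is $\lesssim L^7\Psi$.

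List all functions obtained by adding to $g_0$ terms on $N_*$ cubes from each block, with bounded coefficients on a polynomially fine grid. This list has log-size $\lesssim L^3m\Psi$ and expected squared error $\lesssim L^7\Psi$. If every $N_*$ is zero, it consists of a single estimator. Otherwise $m\Psi\gtrsim1$, and Theorem 2 gives $R(n,m)\lesssim L^7\Psi$. ∎

### B.4 Proof of Corollary 7

Denote the three entries in (7) by $A_1,A_2,A_3$, and put $u=2s+d$ and $D=u-2r$. We have
$$
A_1^{d/u}A_3^{2s/u}=m^{-2s/u}\,v^{(u-2d/p)/u}, \tag{11}
$$
and the exponent of $v$ is positive. The choice $v=\rho=1$, $\delta=\min(n^{-1/D},m^{-1/u})$ gives
$$
\Psi(n,m)\ge\min(n^{-2s/D},m^{-2s/u}). \tag{12}
$$
In particular, $\Psi(0,m)=m^{-2s/u}$.

If $d\ge2r$, put $\lambda=(d-2r)/D\in[0,1)$. Since $\rho\ge v^{1/q}$,
$$
A_1^\lambda A_2^{1-\lambda}\le n^{-2s/D}\,v^{2s(\gamma_*-\gamma)/(qD)}, \tag{13}
$$
with equality when $v=\rho^q$. If also $\gamma\le\gamma_*$, then $\Psi(n,0)\le n^{-2s/D}$. Theorem 6(b) and (12) then give $\mathrm{SAR}\lesssim L^7$.

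In the remaining cases, $\Psi(n,0)\gtrsim n^{-\sigma}$ for some $0<\sigma<2s/D$. For $d<2r$ this follows from $\Psi(n,0)\ge1/n$ and $D<2s$. For $d\ge2r$ and $\gamma>\gamma_*$, take $v=\rho^q=n^{-\varepsilon}$ with $\varepsilon$ small, choose $\delta$ so that $A_1=A_2$, and use equality in (13).

Set $\tau=\sigma u/(2s)$ and $m=\lceil n^\tau\rceil$. Both individual risks are then $\gtrsim n^{-\sigma}$. Suppose that $\min(A_1,A_2,A_3)\ge n^{-\sigma-\eta}$ at a feasible point. By (11), $v\ge n^{-O(\eta)}$, and hence $\rho\ge n^{-O(\eta)}$. The bounds on $A_1$ and $A_3$ force $\delta=n^{-\tau/u+O(\eta)}$. It follows that
$$
A_2=n^{-\sigma-\{1-\sigma D/(2s)\}+O(\eta)} .
$$
Since $\sigma D<2s$, this is a contradiction for small $\eta$ and large $n$. Thus $\Psi(n,m)\le n^{-\sigma-\eta}$, and Theorem 6(b) gives $\mathrm{SAR}\gtrsim n^{\eta/2}$. ∎
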